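# Pair Creation at the Accelerated Boundary of a Parity Breaking Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum persistence probability of a vector field of mass $m$ is computed for a parity breaking medium whose plane boundary has constant proper acceleration $a$. The resulting Sauter–Schwinger–Nikishov formula holds to all orders in the Chern–Simons vector, covers general profiles and needs no ultraviolet cut-off. A boundary at rest is shown to create no pairs, which corrects an earlier result. For a thin wall the integrand is obtained in closed form. The exponent governing the rate as $a\to0$ is determined. It equals $4m/a$ at weak coupling, where the exact prefactor is also found, and it decreases once the mass of the lightest mode falls below $0.541\,m$.

## I. Introduction: vacuum decay at the edge of a pseudoscalar condensate

A pseudoscalar condensate with a nonzero gradient adds a Chern–Simons (CS) term to the dynamics of photons and vector mesons [1]. Such media have been proposed for heavy ion collisions [2] and compact stars [3]. In both cases the medium has a boundary. Propagation across it was studied in [4], and modes localized on it were found in [5,6].

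Andrianov, Kolevatov and Soldati [7] asked whether the boundary creates pairs. They considered a half-space at rest, with a constant CS vector of length $\zeta$ normal to the boundary. Following Sauter, Schwinger and Nikishov [8], they obtained for the logarithm of the vacuum amplitude, per unit area and time, the value $-\zeta mM/16\pi^2$. This is a leading approximation for $\zeta\ll m\ll M$, where $M$ is a cut-off.

Related work concerns mirrors and bubbles. Uniformly accelerated mirrors have been studied since [9]. For a massless scalar field, Parentani, Obadia and Parentani, and Su et al. [10,11] showed how scattering of Rindler modes produces Minkowski pairs. We take that step from them. Scalar production by nucleated bubbles was treated in [12]. Recent calculations deal with a scalar field coupled linearly to a bubble [13], or expand in the deformation of a surface [14]. We know of no all-orders rate for a moving parity breaking boundary.

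In this paper we obtain such a rate for uniform acceleration. Sect. II reduces the field equations to a three-channel problem. It also shows that the rate for a boundary at rest is exactly zero, and identifies the quantity computed in [7]. Sects. III and IV give the Bogolyubov transformations and the squeeze operators. Sect. V contains the main results: the exact rate (19), its closed form (21) for a thin wall, and the laws (23) and (24) for small acceleration. The Appendix proves these laws. We use $\hbar=c=1$ and the signature $(+,-,-,-)$.

## II. Massive Vector Fields in a Static or Accelerated Background

The Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12m^2A_\mu A^\mu-\tfrac14\theta F_{\mu\nu}\widetilde F^{\mu\nu},\qquad m>0. \tag{1}
$$

The Stückelberg scalar of [7] decouples and is omitted. The background $\theta$ depends only on the distance $s$ from the boundary and vanishes for $s<0$. Its gradient is

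$$
g(s)=d\theta/ds=\vartheta\,\delta(s)+g_0(s), \tag{2}
$$

where $g_0$ is bounded and piecewise continuous, and equals a constant $\zeta$, possibly zero, for $s>\ell$. The **half-space medium** of [7] has $g=\zeta$ for all $s>0$. The **thin wall** has $g=\vartheta\delta(s)$.

For a boundary at rest, $s=x$. For an accelerated boundary we put

$$
t=\rho\sinh\eta,\qquad x=\rho\cosh\eta,\qquad s=\rho-R,\qquad R=1/a,
$$

with $\theta=0$ outside the wedge $x>|t|$. In both cases the metric is $N^2dT^2-ds^2-dy^2-dz^2$, with $(N,T)=(1,t)$ or $(\rho,\eta)$. In the orthonormal frame the field equations are

$$
\begin{aligned}
\partial_T\mathbf E&=\nabla\times(N\mathbf B)+m^2N\mathbf A+Ng\,\hat{\mathbf x}\times\mathbf E, &\qquad \partial_T\mathbf B&=-\nabla\times(N\mathbf E),\\
\partial_T\mathbf A&=-N\mathbf E-\nabla(NA_0), & \partial_TA_0&=-\nabla\cdot(N\mathbf A).
\end{aligned} \tag{3}
$$

The sign of $g$ depends on the convention for $\widetilde F$ and will not matter. At nonzero frequency, (3) implies the Gauss law and $\mathbf B=\nabla\times\mathbf A$.

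Fix the transverse momentum $k$, directed along $y$, and set $\psi=(\mathbf E,\mathbf B,m\mathbf A,mA_0)$. Then (3) reads

$$
i\partial_T\psi=H(N\psi)\equiv\mathcal K\psi ,
$$

where $H$ is a symmetric first-order operator. The $\delta$ term in (2) prescribes a jump of the tangential $\mathbf B$ that conserves the energy flux. Hence $\mathcal K$ is symmetric in the positive energy norm $\|\psi\|^2=\int N|\psi|^2ds$. It is self-adjoint, because signals cannot reach either end of the range of $s$ in a finite time $T$ [15].

For modes proportional to $e^{-i\nu T+iky}$ we write

$$
\Omega=\nu/N,\qquad \kappa^2=m^2+k^2,\qquad (A_0,A_x,A_y,A_z)=(\varphi,-ip,q,iw),
$$

and $(B_y,B_z,E_x)=(-i\pi_w,\pi_q,\pi_\varphi)$. Equations (3) become a real system for $Y=(w,q,\varphi;\pi_w,\pi_q,\pi_\varphi)$:

$$
\begin{aligned}
w'&=\pi_w, &\qquad N^{-1}(N\pi_w)'&=(\kappa^2-\Omega^2)w+ge,\\
q'&=\pi_q+kp, & N^{-1}(N\pi_q)'&=m^2q-\Omega(e-gw),\\
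N^{-1}(N\varphi)'&=\Omega p-\pi_\varphi, & \pi_\varphi'&=-m^2\varphi+k(e-gw).
\end{aligned} \tag{4}
$$

Here a prime denotes $d/ds$, and

$$
e=\Omega q-k\varphi,\qquad m^2p=k\pi_q+\Omega\pi_\varphi .
$$

The remaining components are $B_x=-kw$, $E_y=ie$ and $E_z=-\Omega w$. We identify $Y$ with the field $\psi$ that it determines.

The Wronskian

$$
W(Y,\tilde Y)=N\left[w\tilde\pi_w+q\tilde\pi_q+\varphi\tilde\pi_\varphi-(Y\leftrightarrow\tilde Y)\right]
$$

of two solutions is constant. If instead $Y$ solves (4) with $g=0$ and $\tilde Y$ solves the full system, differentiation gives

$$
W(Y,\tilde Y)'=Ng\,(w\tilde e+e\tilde w). \tag{5}
$$

### A. The Proca Modes in Empty Space

Let $f$ solve the scalar equation $N^{-1}(Nf')'=(\kappa^2-\Omega^2)f$. For $g=0$, substitution shows that (4) is solved by

$$
\begin{aligned}
Y_1[f]&=(f,\,0,\,0;\ f',\,0,\,0),\\
Y_2[f]&=\kappa^{-1}(0,\,0,\,-f';\ 0,\,-k\Omega f,\,\kappa^2f),\\
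Y_3[f]&=(m\kappa)^{-1}(0,\,\kappa^2f,\,k\Omega f;\ 0,\,m^2f',\,0).
\end{aligned} \tag{6}
$$

The corresponding values of $(w,e)$ are

$$
(f,\,0),\qquad (0,\,kf'/\kappa),\qquad (0,\,m\Omega f/\kappa), \tag{7}
$$

and

$$
W(Y_r[f],Y_{r'}[\tilde f])=\delta_{rr'}\,N(f\tilde f'-f'\tilde f).
$$

The three polarizations are orthogonal, and each has the scalar energy density $f'^2+(\kappa^2+\Omega^2)f^2$. Each is obtained from a scalar solution by a boost-invariant differential operator with constant Minkowski coefficients. The free field is therefore quantized as three scalar fields (compare [16]).

### B. The Maxwell–Chern–Simons Modes and the Boundary at Rest

Let $N=1$, $\Omega=\omega$ and $\lambda^2=\omega^2-k^2$. From (4),

$$
w''=(m^2-\lambda^2)w+ge,\qquad e''=(m^2-\lambda^2)e+\lambda^2gw. \tag{8}
$$

Thus $v_\pm=\lambda w\pm e$ obey

$$
h_\pm(\lambda)v_\pm=0,\qquad h_\pm(\lambda)=-\partial_s^2+m^2-\lambda^2\pm\lambda g. \tag{9}
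$$

Define $\mu$ as the smallest $\lambda>0$ for which the spectrum of $h_+$ or $h_-$ reaches zero. It is the lowest mass of an excitation of the system at rest, and $0<\mu\le m$. The step and $\delta$ potentials give

$$
\mu=\sqrt{m^2+\zeta^2/4}-|\zeta|/2\quad\text{(half-space)},\qquad
\mu=\frac{m}{\sqrt{1+\vartheta^2/4}}\quad\text{(thin wall)}. \tag{10}
$$

We shall need two facts, valid for $|\omega|<\mu$ and every real $k$:

* **(a)** The system with constant $g=\zeta$ has no purely imaginary exponent.
* **(b)** The system with the profile (2) has no nonzero solution decaying at both ends.

For real $\lambda\ne0$ we have $|\lambda|<\mu$, so $h_\pm$ are strictly positive. So are the numbers $m^2-\lambda^2\pm\lambda\zeta$, which belong to their spectra. For imaginary $\lambda$, the real parts of these operators and numbers are positive. In both cases a solution of the kind excluded in (a) or (b) has $w=e=0$. For $\lambda=0$ this follows from the triangular form of (8). The solution is then free, with real nonzero exponents $\pm\sqrt{\kappa^2-\omega^2}$, and must vanish.

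A boundary at rest creates no pairs. Indeed, $H$ is self-adjoint and independent of time, so positive and negative frequencies never mix. Since the energy is positive, the positive-frequency modes have positive canonical norm. The Hamiltonian is a sum of positive oscillators, whose ground state persists with probability one.

To compare with [7], take the half-space medium and set

$$
k_x^2=\lambda^2-m^2,\qquad k_\pm^2=k_x^2\mp\lambda\zeta .
$$

The solution $k_\pm^{-1/2}e^{ik_\pm x}$ of (9) continues to $x<0$ as

$$
k_x^{-1/2}\left(\alpha_0e^{ik_xx}-\beta_0e^{-ik_xx}\right),\qquad
\alpha_0=\frac{k_\pm+k_x}{2\sqrt{k_\pm k_x}},\qquad \beta_0=\frac{k_\pm-k_x}{2\sqrt{k_\pm k_x}} .
$$

These are the coefficients of [7]. Both waves, however, carry the same factor $e^{-i\omega t}$. Hence $\alpha_0^{-2}$ is a transmission probability and $(\beta_0/\alpha_0)^2$ a reflection probability. The integral of $\ln\alpha_0^2$ evaluated in [7] describes scattering, and it is not a decay rate of the vacuum.

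## III. Phase Shifts and Bogolyubov Transformations

From now on the boundary is accelerated and $\nu>0$. For $\rho<R$ we use the real solutions

$$
K=K_{i\nu}(\kappa\rho),\qquad L=\operatorname{Re}I_{i\nu}(\kappa\rho),
$$

which satisfy

$$
\rho(KL'-K'L)=1,\qquad I_{\mp i\nu}=L\pm i\,\frac{\sinh\pi\nu}{\pi}\,K. \tag{11}
$$

As $\rho\to\infty$, the coefficients of (4) tend to those of the static system with $\omega=0$. By (a) and the conservation of $W$, there are three exponentially decaying and three growing solutions. Let $\mathcal D$ be the space of decaying solutions. Since $W$ vanishes on $\mathcal D$, it is a Lagrangian subspace. It therefore has a basis which, for $\rho<R$, takes the form

$$
\Psi_j=\mathcal N\sum_rO_{rj}\left(\cos\delta_j\,Y_r[K]+\frac{\pi\sin\delta_j}{\sinh\pi\nu}\,Y_r[L]\right),\qquad
\mathcal N^2=\frac{\sinh\pi\nu}{\pi^2\nu}. \tag{12}
$$

Here $O$ is a real orthogonal matrix and the three phase shifts $\delta_j(\nu,k)$ are real.

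Equivalently, the coefficients of a decaying solution $\sum_r(\mathsf A_rY_r[K]+\mathsf B_rY_r[L])$ satisfy

$$
\mathsf B=X\mathsf A,\qquad X=\frac{\pi}{\sinh\pi\nu}\,O\,\operatorname{diag}(\tan\delta_j)\,O^T, \tag{13}
$$

whenever no $\cos\delta_j$ vanishes.

By (11), the radial function in (12) is proportional to

$$
e^{i\delta_j}I_{-i\nu}-e^{-i\delta_j}I_{i\nu}. \tag{14}
$$

The second wave enters through the past horizon and the first leaves through the future horizon. Their moduli do not depend on $\delta_j$. So the $\Psi_j$ have the same normalization as the free modes,

$$
\langle\Psi_j(\nu),\Psi_{j'}(\nu')\rangle=\delta_{jj'}\,\delta(\nu-\nu').
$$

They are also complete on the positive spectrum of $\mathcal K$. Indeed, the Wronskian matrix of the $\Psi_j$ with the outgoing solutions $Y_r[I_{-i\nu}]$ is a nonzero multiple of the unitary matrix $O_{rj}e^{-i\delta_j}$. The Green function built from them thus has no real pole, and Stone's formula gives the usual one-dimensional eigenfunction expansion.

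The regions $t+x<0$ and $t-x>0$ contain no medium. The field in each extends to a free field on all of Minkowski space, and these are the in and out fields. Both regions contain the left wedge. Together with (14), this gives for the Rindler annihilation operators in channel $j$

$$
b_R^{\rm out}=e^{2i\delta_j}\,b_R^{\rm in},\qquad b_L^{\rm out}=b_L^{\rm in}. \tag{15}
$$

The labels are $(\nu,\mathbf k)$ in the right wedge and $(\nu,-\mathbf k)$ in the left one. The Minkowski vacuum is annihilated by Unruh's operators [17]

$$
d_1=\frac{b_R-e^{-\pi\nu}b_L^\dagger}{\sqrt{1-e^{-2\pi\nu}}},\qquad
d_2=\frac{b_L-e^{-\pi\nu}b_R^\dagger}{\sqrt{1-e^{-2\pi\nu}}} .
$$

Inserting (15), as in [10,11], we find $d_1^{\rm out}=\alpha\,d_1^{\rm in}+\beta\,d_2^{{\rm in}\,\dagger}$ with

$$
\alpha=\frac{e^{2i\delta_j}-e^{-2\pi\nu}}{1-e^{-2\pi\nu}},\qquad
\beta=\frac{e^{2i\delta_j}-1}{2\sinh\pi\nu},\qquad
|\beta|^2=\frac{\sin^2\delta_j}{\sinh^2\pi\nu}. \tag{16}
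$$

This coefficient $\beta$ does mix positive and negative Minkowski frequencies.

## IV. The Squeeze Operator Algebra

For one normalized mode pair, define

$$
\Pi=d_1d_2,\qquad \mathrm N=\tfrac12\left(d_1^\dagger d_1+d_2^\dagger d_2+1\right).
$$

Then

$$
[\mathrm N,\Pi^\dagger]=\Pi^\dagger,\qquad [\Pi,\Pi^\dagger]=2\mathrm N .
$$

The sign of the last commutator makes this the algebra of SU(1,1), rather than the SU(2) stated in [7]. Accordingly $|\alpha|^2-|\beta|^2=1$.

The transformation (15) is implemented by $\mathcal S=\exp(2i\delta_jb_R^\dagger b_R)$. In the Rindler basis the Minkowski vacuum is

$$
|0\rangle=\sqrt{1-e^{-2\pi\nu}}\;\sum_{n\ge0}e^{-\pi\nu n}\,|n,n\rangle .
$$

Hence

$$
\langle0|\mathcal S|0\rangle=\frac{1-e^{-2\pi\nu}}{1-e^{-2\pi\nu+2i\delta_j}},\qquad
|\langle0|\mathcal S|0\rangle|^2=\frac1{1+|\beta|^2}. \tag{17}
$$

The state $\mathcal S|0\rangle$ is a two-mode squeezed vacuum. It contains $n$ pairs with probability $|\beta|^{2n}/|\alpha|^{2n+2}$.

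## V. The Exact Sauter–Schwinger–Nikishov Formula

An area $\Delta\sigma$ and a rapidity interval $\Delta\eta$ contain $\Delta\sigma\,\Delta\eta\,d\nu\,d^2k/(2\pi)^3$ modes per channel. This is the usual counting for a stationary process [8]. The proper time elapsed on the boundary is $\Delta\tau=\Delta\eta/a$. Multiplying the probabilities (17), we obtain

$$
|\langle0\,{\rm out}|0\,{\rm in}\rangle|^2=e^{-\Gamma\,\Delta\sigma\,\Delta\tau}, \tag{18}
$$

$$
\boxed{\ \Gamma=\frac{a}{(2\pi)^3}\int_0^\infty d\nu\int d^2k\ \sum_{j=1}^3\ln\left(1+\frac{\sin^2\delta_j(\nu,k)}{\sinh^2\pi\nu}\right).\ } \tag{19}
$$

No expansion in $g$ or $a$ has been made. The Appendix shows that the integral converges for every profile (2) and every $a>0$. By (13), the sum over $j$ can also be written as

$$
\ln\det\frac{\pi^2+X^2\cosh^2\pi\nu}{\pi^2+X^2\sinh^2\pi\nu}. \tag{20}
$$

### A. The Thin Wall

Let $U_K$ and $U_L$ be the $3\times2$ matrices whose rows are the pairs (7) at $\rho=R$, for $f=K$ and $f=L$ respectively. Put $V=R\vartheta\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

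The coefficient $\mathsf B_r=W(Y_r[K],\tilde Y)$ of a decaying solution vanishes for $\rho>R$. The functions $\tilde w$ and $\tilde e$ are continuous at the wall. Integrating (5) across the wall therefore gives, on the side $\rho<R$,

$$
\mathsf B=-U_KV\left(U_K^T\mathsf A+U_L^T\mathsf B\right).
$$

It follows that

$$
\det(1+icX)=\frac{D(c)}{D(0)},\qquad D(c)=\det\left[1+V(U_L-icU_K)^TU_K\right].
$$

The matrix $(U_L-icU_K)^TU_K$ is diagonal, so the last determinant is elementary. With $u=\kappa R$ and $u_0=m/a$, formula (20) yields

$$
\Gamma=\frac{a^3}{4\pi^2}\int_0^\infty d\nu\int_{u_0}^\infty u\,du\;
\ln\left|\frac{D(\pi^{-1}\cosh\pi\nu)}{D(\pi^{-1}\sinh\pi\nu)}\right|^2, \tag{21}
$$

$$
D(c)=1-\vartheta^2K(L-icK)\left[(u^2-u_0^2)\,\dot K(\dot L-ic\dot K)+\frac{u_0^2\nu^2}{u^2}\,K(L-icK)\right].
$$

Here the Bessel functions have argument $u$, and a dot denotes $d/du$.

### B. The Limit of Small Acceleration

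Define

$$
G=\int g(s)\,e^{-2ms}ds,\qquad
\mathcal F(x)=\sqrt{1-x^2}+x\left(\frac\pi2+\arcsin x\right). \tag{22}
$$

The function $\mathcal F$ increases from $1$ to $\pi$ on $[0,1]$. Let $x_c\approx0.541$ be the root of $\mathcal F(x_c)=2$. The following statements hold for every fixed profile (2) as $a\to0$, and are proved in the Appendix.

**If $\mu>x_c\,m$, then**

$$
\boxed{\ \Gamma=\left[\frac{3\,G^2}{256\sqrt2\,\pi^{3/2}}+o(1)\right]m^{1/2}a^{5/2}\,e^{-4m/a}.\ } \tag{23}
$$

**If $\mu\le x_c\,m$, then**

$$
\boxed{\ \lim_{a\to0}\,a\ln\Gamma=-2m\,\mathcal F(\mu/m).\ } \tag{24}
$$

Whenever $G\ne0$, and in particular for every nonconstant monotonic $\theta$, the exponent is thus

$$
\frac{2m}{a}\,\min\{2,\ \mathcal F(\mu/m)\}.
$$

It depends on the profile only through $\mu$, and has a kink at $\mu=x_cm$.

The second branch has a simple interpretation, since

$$
2m\mathcal F(\mu/m)=2\pi\mu+2\left[\sqrt{m^2-\mu^2}-\mu\arccos(\mu/m)\right].
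$$

The first term comes from the occupation of the lightest mode at the Unruh temperature. The second comes from its tunnelling through the empty region towards the horizon.

For the half-space medium of [7], $G=\zeta/2m$. By (10), the critical strength is

$$
\zeta_c=(x_c^{-1}-x_c)\,m\approx1.31\,m .
$$

For every $0<|\zeta|<\zeta_c$, and not only for $|\zeta|\ll m$,

$$
\Gamma\sim\frac{3\,\zeta^2a^{5/2}}{1024\sqrt2\,(\pi m)^{3/2}}\;e^{-4m/a}. \tag{25}
$$

Above $\zeta_c$ the exponent decreases, and it tends to $2m/a$ as $|\zeta|\to\infty$. For the thin wall $G=\vartheta$, and the critical jump is $\vartheta_c=2\sqrt{x_c^{-2}-1}\approx3.11$.

### C. Comparison with Perturbation Theory

There is an independent check of the normalization. At second order, each Fourier component of $\theta$ with invariant mass $Q$ decays into two vector quanta with the width $Q^3(1-4m^2/Q^2)^{3/2}/64\pi$. The Fourier transform of $\theta$ in the $(t,x)$ plane is $2Q^{-1}\int\rho\,g\,K_1(Q\rho)\,d\rho$ for timelike momenta. This gives

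$$
\Gamma^{(2)}=\frac{a}{64\pi^3}\int_{4m^2}^\infty dQ^2\;Q^2\left(1-\frac{4m^2}{Q^2}\right)^{3/2}\left[\int\rho\,g\,K_1(Q\rho)\,d\rho\right]^2. \tag{26}
$$

For $a\to0$ the threshold $Q=2m$ dominates, and (26) reproduces (23) including its coefficient.

For the thin wall at $m\to0$, (26) gives $\vartheta^2a^3/48\pi^3$. The term of order $\vartheta^2$ in (21) gives the same value, because $\int_0^\infty d\nu\int_0^\infty u^3(K\dot K)^2du=\pi/24$.

Thus the leading small-$a$ rate receives no higher-order correction throughout $\mu>x_cm$. For $\mu<x_cm$ the exact rate exceeds (26) by an exponentially large factor.

## VI. Conclusion

A plane parity breaking boundary at rest scatters vector quanta and leaves the vacuum stable. Under uniform acceleration the vacuum decays at the finite rate (19), which is exact in the background and fixed by three phase shifts. At small acceleration the rate has two regimes, separated by a universal value of $\mu/m$. The second regime is absent from the lowest-order result.

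We have assumed a prescribed background, eternal acceleration, and a medium lying on the side of the boundary away from the horizon. The prefactor in the regime (24), the effects of switching the acceleration on and off, and back-reaction on the boundary are not determined here.

## Appendix A: Convergence and Asymptotics of the Rate

We set $m=1$ and $\omega=\nu/R$. The letters $C$ and $c$ denote positive constants independent of $R$, $\nu$ and $k$. For $0\le\omega<\kappa$ define

$$
\gamma=\sqrt{\kappa^2-\omega^2},\qquad \xi(\omega,k)=\gamma+\omega\arcsin(\omega/\kappa).
$$

We use the standard Debye asymptotics for imaginary order [18]. At $\rho=R\to\infty$, uniformly on compact subsets of $0\le\omega<\kappa$,

$$
K=\sqrt{\frac{\pi}{2\gamma R}}\,e^{-R\xi},\qquad L=\frac{e^{R\xi}}{\sqrt{2\pi\gamma R}},\qquad \frac{K'}K=-\gamma,\qquad \frac{L'}L=\gamma, \tag{A1}
$$

all with relative errors $O(1/R)$. We also note that

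$$
\pi\omega+2\xi(\omega,0)=2\mathcal F(\omega),\qquad
\pi\omega-2\xi=-2\left[\gamma-\omega\arccos(\omega/\kappa)\right]<0. \tag{A2}
$$

### 1. An Integral Bound on the Phase Shifts

Fix $0\le\upsilon<\pi/2$. We show that for $R\ge2$, every $k$ and every integer $n\ge0$,

$$
\int_n^{n+1}\sum_j\sin^2\delta_j\,d\nu\le P\,\exp\left[(\pi-2\upsilon)n-2\kappa(R-1)\cos\upsilon\right]. \tag{A3}
$$

Here $P$ stands for any quantity bounded by $C[(n+1)\kappa R]^C$. The bound holds however many resonances the interval contains.

From (12), for $\rho<R$,

$$
\sum_j\sin^2\delta_j=\nu\sinh\pi\nu\sum_{r,j}\left|W(Y_r[K],\Psi_j)\right|^2. \tag{A4}
$$

Each Wronskian is constant on $R-1<\rho<R$, so it equals its average there. This average is a scalar product $\langle\chi_r(\nu),\Psi_j(\nu)\rangle$. The function $\chi_r$ is supported in that interval, and its components are those of $Y_r[K]$, rearranged and multiplied by phases.

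Shift the contour by $i\upsilon$ in

$$
K_{i\nu}(u)=\tfrac12\int_{-\infty}^{\infty}e^{-u\cosh t+i\nu t}\,dt .
$$

For $u\ge1$ this bounds $K$, $\partial_uK$, $\partial_\nu K$ and $\partial_u\partial_\nu K$ by $Ce^{-\nu\upsilon-u\cos\upsilon}$. Hence, on $n\le\nu\le n+1$,

$$
\|\chi_r\|^2+\|\partial_\nu\chi_r\|^2\le P\,e^{-2n\upsilon-2\kappa(R-1)\cos\upsilon}. \tag{A5}
$$

The Sobolev inequality on a unit interval gives

$$
|\langle\chi_r(\nu),\Psi_j(\nu)\rangle|^2\le2\int_n^{n+1}d\nu'\left(|\langle\chi_r(\nu'),\Psi_j(\nu)\rangle|^2+|\langle\partial_{\nu'}\chi_r(\nu'),\Psi_j(\nu)\rangle|^2\right).
$$

We sum over $j$, integrate over $\nu$, and apply Bessel's inequality $\sum_j\int d\nu\,|\langle\chi,\Psi_j\rangle|^2\le\|\chi\|^2$ at fixed $\nu'$. Together with (A4) and (A5), this proves (A3).

### 2. High Frequencies and Large Momenta

Fix $0<\mu'<\mu$ and split (19) into three regions:

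* **I:** $\omega\ge\mu'$, with any $k$;
* **II:** $\omega<\mu'$ and $\kappa>10$;
* **III:** $\omega<\mu'$ and $\kappa\le10$.

In region I we use $\ln(1+x)\le x$ and (A3) with $\upsilon=\arcsin\mu'$. For $n\ge1$, the interval $[n,n+1]$ contributes at most

$$
P\,e^{-(\pi+2\upsilon)n-2\kappa(R-1)\cos\upsilon}.
$$

Summing over $n\ge\mu'R-1$ and integrating over $\mathbf k$, we obtain for large $R$

$$
\Gamma_{\rm I}\le CR^C e^{-2R\mathcal F(\mu')}. \tag{A6}
$$

In region II we take $\upsilon=0$. The intervals with $n\ge1$ contribute at most $Pe^{-\pi n-2\kappa(R-1)}$. For $n=0$ we use $\ln(1+x)\le4x^{1/4}$ and Hölder's inequality:

$$
\int_0^1\ln\left(1+\frac{\sin^2\delta_j}{\sinh^2\pi\nu}\right)d\nu
\le4\left(\int_0^1\sin^2\delta_j\,d\nu\right)^{1/4}\left(\int_0^1\frac{d\nu}{(\pi\nu)^{2/3}}\right)^{3/4}
\le P\,e^{-\kappa(R-1)/2}.
$$

Therefore

$$
\Gamma_{\rm II}\le CR^Ce^{-5R}. \tag{A7}
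$$

At any fixed $R>0$, the same estimates hold with the averaging interval $(R/2,R)$ and with constants depending on $R$. Applied to all $n$ and $k$, they prove that (19) converges for every $a>0$.

### 3. Frequencies Below the Gap

For the boundary at rest, consider the solutions that decay as $s\to+\infty$. By (a) and (b) they have a basis which, for $s<0$, takes the form

$$
\tilde Y_{r'}=Y_{r'}[e^{-\gamma s}]+\sum_r(X_0)_{rr'}\,Y_r[e^{\gamma s}] .
$$

The matrix $X_0(\omega,k)$ is analytic on the compact closure of region III. We claim that, uniformly there,

$$
X=\frac{K}{L}\bigg|_{\rho=R}\left[X_0(\omega,k)+O(1/R)\right]. \tag{A8}
$$

The proof is the usual cone argument for slowly varying systems [19]. For $s>\ell$, system (4) is the constant-$\zeta$ static system at frequency $\Omega\in[0,\mu']$, up to terms of order $1/R$. Moreover $\Omega'=O(1/R)$. By (a), we can split $Y=Y_++Y_-$ into the growing and decaying spectral subspaces of that static system. In adapted norms depending smoothly on $\Omega$,

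$$
|Y_+|'\ge c|Y_+|-\frac CR|Y|,\qquad |Y_-|'\le-c|Y_-|+\frac CR|Y| .
$$

For a large enough constant $C_1$, the cone $|Y_+|>(C_1/R)|Y_-|$ is forward invariant and every solution inside it grows. So at $s=\ell$ the space $\mathcal D$ lies within $O(1/R)$ of the static decaying subspace.

Transport across $[0,\ell]$, including the jump at $s=0$, differs from the static transport by $O(1/R)$. By (A1), the bases $Y_r[K/K(R)]$ and $Y_r[L/L(R)]$ at the boundary differ from the static bases by the same order. Finally, by (b) and compactness, the static decaying subspace is uniformly transverse to the span of the $Y_r[e^{\gamma s}]$. This proves (A8).

Next we expand $X_0$. Integration of (5) gives

$$
2\gamma\,(X_0)_{rr'}=-\int g\,(w_r\tilde e_{r'}+e_r\tilde w_{r'})\,ds ,
$$

where $(w_r,e_r)$ are the values (7) for $f=e^{-\gamma s}$.

Every term containing $g$ in (4) vanishes at $\omega=k=0$. By analytic dependence, $\tilde Y_{r'}$ therefore differs from $Y_{r'}[e^{-\gamma s}]$ by $O(|\omega|+|k|)\,e^{-s/2}$ for $s\ge0$. Since $e$ carries an explicit factor $\omega$ or $k$, we obtain

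$$
X_0=\frac G2\begin{pmatrix}0&k&-\omega\\k&0&0\\-\omega&0&0\end{pmatrix}+O(\omega^2+k^2). \tag{A9}
$$

By (13), (A1), (A2) and (A8), all the $\tan\delta_j$ are uniformly exponentially small in region III, and so is $X$. The integrand (20) is then

$$
\pi^{-2}\operatorname{tr}X^2\,[1+o(1)]=e^{-4R\xi}\operatorname{tr}\left[X_0+O(1/R)\right]^2[1+o(1)] .
$$

The function $\xi$ has its only minimum at $\omega=k=0$, where $\xi=1+\frac12(\omega^2+k^2)+\dots$. By (A9), $\operatorname{tr}X_0^2=\frac12G^2(\omega^2+k^2)+\dots$. Since $a\,d\nu=d\omega$, Laplace's method gives

$$
\begin{aligned}
\Gamma_{\rm III}&=\frac{e^{-4R}}{(2\pi)^3}\left[\frac{G^2}2\int_0^\infty d\omega\int d^2k\,(\omega^2+k^2)\,e^{-2R(\omega^2+k^2)}+o(R^{-5/2})\right]\\
&=\left[\frac{3G^2}{256\sqrt2\,\pi^{3/2}}+o(1)\right]R^{-5/2}e^{-4R}.
\end{aligned} \tag{A10}
$$

If $\mu>x_c$, we choose $\mu'$ between $x_c$ and $\mu$. Then (A6) and (A7) are negligible, and (23) follows.

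If $\mu\le x_c$, we let $\mu'\uparrow\mu$. Then (A6), (A7) and (A10) give

$$
\limsup_{R\to\infty}R^{-1}\ln\Gamma\le-2\mathcal F(\mu). \tag{A11}
$$

### 4. The Lower Bound from the Lightest Mode

Let $\mu\le x_c$, and fix a small $\epsilon>0$. Zero belongs to the spectrum of one of the operators $h_\pm(\mu)$. So there is a compactly supported $v$ in its domain with $\|h_\pm(\mu)v\|\le\epsilon\|v\|$. Define a field $\chi$ by

$$
\mathbf A=v\,(0,1,\pm i),\qquad \mathbf E=i\mu\mathbf A,\qquad \mathbf B=\nabla\times\mathbf A,\qquad A_0=0 .
$$

For $N=1$, $k=0$ and frequency $\mu$, this field satisfies the last three equations of (3) exactly. The residual in the first is $(0,1,\pm i)\,h_\pm(\mu)v$. Hence $\|(H-\mu)\chi\|\le\epsilon\|\chi\|$.

The operator $H$ changes by $|k|$ in norm when $k$ is switched on. Also $N/R=1+s/R$ tends to one, with its derivative tending to zero, on the support of $\chi$. For $|k|\le\epsilon$ and all large $R$ we therefore have

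$$
\|(\mathcal K/R-\mu)\chi\|\le3\epsilon\|\chi\| .
$$

Let $J$ be the set of $\nu$ with $|\omega-\mu|\le6\epsilon$. The spectral theorem gives

$$
\sum_j\int_J|\langle\chi,\Psi_j\rangle|^2d\nu\ge\tfrac34\|\chi\|^2. \tag{A12}
$$

On the fixed support of $\chi$, system (4) has uniformly bounded transfer matrices. So $\Psi_j$ is controlled there by its value at $\rho=R^-$. Using (12), (A1) and $\mathcal N^2\le Ce^{\pi\nu}$, we find

$$
|\langle\chi,\Psi_j\rangle|^2\le C_\epsilon R\,\|\chi\|^2\left[e^{R(\pi\omega-2\xi)}+e^{R(\pi\omega+2\xi)}\,\frac{\sin^2\delta_j}{\sinh^2\pi\nu}\right].
$$

By (A2), the first term is exponentially small on $J$. Thus (A12) requires

$$
\sum_j\int_J\frac{\sin^2\delta_j}{\sinh^2\pi\nu}\,d\nu\ \ge\ \frac{c_\epsilon}{R}\exp\left[-R\max_{\nu\in J,\ |k|\le\epsilon}(\pi\omega+2\xi)\right].
$$

Each ratio on the left is less than one, so we may use $\ln(1+x)\ge x/2$ in (19). We integrate over $|\mathbf k|\le\epsilon$, let $R\to\infty$, and then let $\epsilon\to0$. By (A2),

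$$
\liminf_{R\to\infty}R^{-1}\ln\Gamma\ge-2\mathcal F(\mu).
$$

Together with (A11), this proves (24).
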